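\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\bS{{\mathbb S}}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\En{\mathcal E}
\def\Hm{\mathcal H}
\def\1{\mathbf 1}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\numberwithin{equation}{section}

\begin{document}
\title[From power to logarithmic NLS]{On the rate of convergence of the power Schr\"odinger flow to the logarithmic one}
\author{Claude}
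\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing Schr\"odinger equation with nonlinearity $\si^{-1}(|u|^{2\si}-1)u$ as $\si\to0$. Carles, Chauleur and Ferriere proved that the rescaled density converges to that of the logarithmic equation, uniformly in time, in Kantorovich distance, at the rate $(\ln\ln\frac1\si)^{-1/2}$. For the same data, in every dimension, we obtain the rate $(\ln\frac1\si)^{-c}$, and we obtain it in $L^1$. In dimension at least two, we show that no rate faster than a power of $\ln\frac1\si$ holds on bounded sets of data. The upper bound relies on an exponentially accurate approximation by smooth solutions of the damped isothermal Euler system, and the lower bound on an explicit unstable mode of the black soliton.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $d\ge1$. We compare, for small $\si>0$, the solutions on $\R^d$ of
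\begin{align}
 i\d_tu_\si+\tfrac12\Delta u_\si&=\tfrac1\si\left(|u_\si|^{2\si}-1\right)u_\si, & u_{\si\mid t=0}&=\phi_\si,\label{eq:pow}\\
 i\d_tu_0+\tfrac12\Delta u_0&=u_0\ln|u_0|^2, & u_{0\mid t=0}&=\phi_0,\label{eq:log}
\end{align}
with data in $\Sigma=\{\phi\in H^1,\ x\phi\in L^2\}$. Equation \eqref{eq:log} goes back to \cite{BM}, and its analysis to \cite{CH}. For $\si\ge0$, let
\[
 \ddot\tau_\si=\frac1{2\tau_\si^{1+d\si}},\quad\tau_\si(0)=1,\quad\dot\tau_\si(0)=0,\qquad
 \varrho_\si(t,y)=\frac{\tau_\si(t)^d}{M_\si}\,|u_\si(t,\tau_\si(t)y)|^2,
\]
where $M_\si=\|\phi_\si\|_{L^2}^2$. By \cite{CG}, $\varrho_0(t)$ converges weakly to a universal Gaussian, which in this normalization is $\Gamma(y)=(4\pi)^{-d/2}e^{-|y|^2/4}$. The rate $(\ln t)^{-1/2}$ in the Kantorovich distance $W_1$ is due to \cite{Fe}. The main theorem of Carles, Chauleur and Ferriere \cite{CCF} (see also \cite{CCF2}) states that if $(\phi_\si)$ is bounded in $\Sigma$ and $\|\phi_\si-\phi_0\|_{L^2}=\O(\si)$, then
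\begin{equation}\label{eq:CCF}
 \sup_{t\ge0}W_1(\varrho_\si(t),\varrho_0(t))\lesssim\Big(\ln\ln\frac1\si\Big)^{-1/2}.
\end{equation}
One logarithm comes from the Ehrenfest time $T\approx\ln\frac1\si$, up to which $u_\si$ is close to $u_0$ in $L^2$. The other appears because both densities are compared with $\Gamma$ after time $T$. Since $\varrho_0(T)$ is in general at distance $(\ln T)^{-1/2}$ from $\Gamma$, that argument cannot give more.

\subsection{Main results}
For $\Lambda\ge1$, let $\Sigma_\Lambda$ be the set of $\phi\in\Sigma$ with $\|\phi\|_\Sigma\le\Lambda$ and $\|\phi\|_{L^2}\ge1/\Lambda$. We first remove one logarithm from \eqref{eq:CCF} and strengthen the topology.

\begin{theorem}[Uniform in time estimate]\label{th:up}
Let $d\ge1$. There exist $\si_0,c_0>0$, depending only on $d$, with the following property. If $0<\si\le\si_0$, $\phi_0,\phi_\si\in\Sigma_\Lambda$ and $\eps:=\si+\|\phi_\si-\phi_0\|_{L^2}\le\frac12$, then
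\[
 \sup_{t\ge0}\Big(\|\varrho_\si(t)-\varrho_0(t)\|_{L^1}+W_1(\varrho_\si(t),\varrho_0(t))\Big)\le C(d,\Lambda)\Big(\ln\frac1\eps\Big)^{-c_0}.
\]
\end{theorem}

An algebraic rate might be expected. Indeed, if $\phi_\si=\phi_0$ has nonzero momentum, the center of mass of $\varrho_\si(t)$ tends to a point at distance of order $\sqrt\si$ from the origin, which suggests the rate $\sqrt\si$. This is false, and the remaining logarithm cannot be removed.

\begin{theorem}[Lower bound]\label{th:low}
Let $d\ge2$. There exist $\Lambda,C_0$ such that for every small $\si>0$, one can find $\phi_0,\phi_\si\in\Sigma_\Lambda$ with $\|\phi_\si-\phi_0\|_{L^2}\le\si$, and $t\le\ln\frac1\si$, for which
\[
 \min\Big(\|\varrho_\si(t)-\varrho_0(t)\|_{L^1},\,W_1(\varrho_\si(t),\varrho_0(t))\Big)\ge\Big(\ln\frac1\si\Big)^{-C_0}.
\]
Both data depend on $\si$, and converge in $\Sigma$ to a fixed Gaussian.
\end{theorem}

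\begin{remark}
For $d\ge2$, the worst error on a bounded set of data thus lies between two powers of $\ln\frac1\si$. We do not determine the exact exponent. We also leave open whether an algebraic rate holds when $d=1$, or when $\phi_0$ is fixed.
\end{remark}

\subsection{Content of the article}
Section~\ref{sec:prelim} recasts \eqref{eq:log} as a damped isothermal Euler system in the time $s=\ln t$. Sections~\ref{sec:max}--\ref{sec:approx} construct a smooth solution of that system whose modulated energy with respect to $u_0$ is $\O(T^{-c})$ from time $T$ on. In Section~\ref{sec:global}, this solution replaces $\Gamma$ as the point of comparison, and we prove Theorem~\ref{th:up}. Theorem~\ref{th:low} is proven in Section~\ref{sec:low}.

Several ideas are borrowed. The modulated energy method is classical \cite{Da,Br}; see \cite{LT} for damped fluids. The monotone eigenvalue of Section~\ref{sec:max} is modelled on Perelman's $\lambda$-functional \cite{Pe} and on Evans' adjoint method \cite{Ev}. Section~\ref{sec:osc} combines Serre's use of optimal transport for positive tensors \cite{Se} with the transport proof of the logarithmic Sobolev inequality \cite{CE}; see \cite{CCT} for a related argument. The successive corrections in Section~\ref{sec:approx} resemble nudging in data assimilation \cite{AOT}. The Duhamel argument in Section~\ref{sec:late} follows \cite{Fe,CCF}. For the black soliton of \eqref{eq:log} we refer to \cite{CF}, and for its transverse instability in the cubic case, to \cite{RT}.

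\section{Preliminary estimates}\label{sec:prelim}

Unindexed constants $C,c>0$ depend only on $d$. The symbols $\lesssim$ and $\O$ allow a dependence on $\Lambda$ as well. We omit the index $\si\in[0,\si_0]$ when possible.

\subsection{Some technical tools}
Set $\eta(a|b)=a\ln\frac ab-a+b$ and $H(\rho|n)=\int\eta(\rho|n)$. Then $\eta(a|b)\ge(\sqrt a-\sqrt b)^2$, so
\begin{equation}\label{eq:pinsker}
 \|\rho-n\|_{L^1}\le2\sqrt{\|\rho\|_{L^1}H(\rho|n)}+H(\rho|n).
\end{equation}
The differential of $F(z)=z\ln|z|^2$ is $F'(z)r=(\ln|z|^2+1)r+(z/\bar z)\bar r$. Integrating along a segment gives the inequality of \cite{CH} with constant one:
\[
 \big|\IM\big((F(z_2)-F(z_1))(\bar z_2-\bar z_1)\big)\big|\le|z_2-z_1|^2.
\]
Hence, if $u$ solves \eqref{eq:log} and $\tilde u$ solves it up to a source term $\mathcal R$,
\begin{equation}\label{eq:L2}
 \|u(t)-\tilde u(t)\|_{L^2}\le e^t\Big(\|u(0)-\tilde u(0)\|_{L^2}+\int_0^te^{-t'}\|\mathcal R(t')\|_{L^2}dt'\Big).
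\end{equation}
We take $\iota=1/(d+2)$, so that $\Sigma\hookrightarrow L^{2\pm2\iota}$, and $\si_0=\iota/4$. By Taylor's formula, $u_\si$ solves \eqref{eq:log} up to a source term satisfying
\begin{equation}\label{eq:source}
 |\mathcal R_\si|\le C\si\left(|u_\si|^{1-\iota}+|u_\si|^{1+\iota}\right).
\end{equation}

\subsection{A priori estimates}
Both equations have unique solutions in $C(\R;\Sigma)$, which conserve mass and energy, and obey the local balance laws of mass and momentum \cite{Ca,CG,HO}. Let $U_\si(a)=\frac{a^{1+\si}-a}{\si(1+\si)}$ and $U_0(a)=a\ln a$. The pseudo-energy
\begin{equation}\label{eq:F}
 \F(t)=\frac{\tau^{d\si}}2\Big\|\Big(\nabla-i\frac{\dot\tau}\tau x\Big)u\Big\|_{L^2}^2+\int\Big(\frac{|y|^2}4M\varrho+U_\si(M\varrho)\Big)dy
\end{equation}
is nonincreasing on $\R_+$. Its derivative is $-(2-d\si)\dot\tau/\tau$ times the first term; see \cite{CG} and \cite[Section~7]{CCF}. Since $(1+\si)U_\si\ge U_0$,
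\begin{equation}\label{eq:Flow}
 (1+\si)\F(t)\ge M\big(H(\varrho(t)|\Gamma)+c_M\big),\qquad c_M=\ln M-\tfrac d2\ln4\pi.
\end{equation}

Next, $\dot\tau_\si^2=\int_1^{\tau_\si}r^{-1-d\si}dr$, so $\tau_\si\le\tau_0$. By \cite[Lemma~1.6]{CG}, $\tau_0=t\sqrt{\ln t}\,(1+\O(\frac{\ln\ln t}{\ln t}))$ for large $t$. As long as $\si\ln\tau_0\le1$, separation of variables yields
\begin{equation}\label{eq:tau}
 \dot\tau_\si^2=(1+\O(\si\ln\tau_0))\ln\tau_\si,\qquad\tau_\si=(1+\O(\si\ln\tau_0))\,\tau_0.
\end{equation}

As $\F(0)\lesssim1$, \eqref{eq:Flow} bounds $H(\varrho|\Gamma)$, hence the second moment of $\varrho$, and the first term in \eqref{eq:F} is bounded too. Using also \eqref{eq:L2} and \eqref{eq:source}, we get, for $t\ge0$,
\begin{equation}\label{eq:apriori}
 \int|y|^2\varrho\,dy\lesssim1,\qquad\|u(t)\|_\Sigma\lesssim\langle t\rangle^2,\qquad\|u_\si(t)-u_0(t)\|_{L^2}\lesssim\eps e^t.
\end{equation}
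A mass preserving dilation by a factor $e^a$ changes $|u|^2$ by at most $|a|\,\|\diver(x|u|^2)\|_{L^1}$ in $L^1$. Therefore
\begin{equation}\label{eq:dil}
 \big\|\varrho_\si(t)-M_0^{-1}\tau_0^d|u_\si(t,\tau_0\,\cdot)|^2\big\|_{L^1}\lesssim\eps\langle t\rangle^C.
\end{equation}

\subsection{Hydrodynamical unknowns}
For $t\ge1$, set $s=\ln t$, $\hbar=e^{-s}$, and $u(t,x)=t^{-d/2}v(s,x/t)e^{i|x|^2/2t}$. Up to Section~\ref{sec:global}, $x$ denotes the space variable of $v$. Let
\begin{gather*}
 \rho=|v|^2,\quad m=\hbar\IM(\bar v\nabla v),\quad\bS=\hbar^2\RE(\nabla v\otimes\nabla\bar v),\quad p=\frac{\hbar^{d\si}\rho^{1+\si}}{1+\si},\\
 K=\frac12\int\tr\bS,\qquad\En=K+\int\rho\ln\rho.
\end{gather*}
The local balance laws become
\begin{equation}\label{eq:hydro}
 \d_s\rho+\diver m=0,\qquad\d_sm+m+\nabla p+\diver\Big(\bS-\frac{\hbar^2}4\nabla^2\rho\Big)=0.
\end{equation}
The pseudoconformal law reads $\frac d{ds}\big(K+\int U_\si(|u|^2)\big)=-2K-d\int p$. Taylor's formula in $\si$ and \eqref{eq:apriori} give $|\En(0)|\lesssim1$ and
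\begin{equation}\label{eq:energy}
 \|p(s)-\rho(s)\|_{L^1}+\Big|\En(s)+2\int_0^sK-\En(0)\Big|\lesssim\si e^{Cs}.
\end{equation}

\subsection{Modulated energy}
We compare $v$ with smooth solutions of
\begin{equation}\label{eq:euler}
 D\ell+\diver w=0,\qquad Dw=-w-\nabla\ell,\qquad D=\d_s+w\cdot\nabla,\quad n=e^\ell.
\end{equation}
To have compactness, we pose \eqref{eq:euler} on $\T=(\R/L\mathbb Z)^d$. No constant will depend on $L$.

Let $\rho^\sharp=\sum_{j\in\mathbb Z^d}\rho(\cdot+Lj)$, and let $M^{(j)}$ be the mass of $\rho$ in the cell centered at $Lj$. By Jensen's inequality,
\begin{equation}\label{eq:defect}
 0\le\int_\T\rho^\sharp\ln\rho^\sharp-\int_{\R^d}\rho\ln\rho\le\sum_jM^{(j)}\ln\frac M{M^{(j)}}.
\end{equation}
The right hand side and $M-M^{(0)}$ tend to zero as $L\to\infty$, uniformly when the mass and the second moment are bounded. Given a final time $s_1$, we take $L$ so large that both are at most $e^{-s_1}$ for all the densities $e^{r\Delta}\rho(s)$ with $0\le r\le1$ and $s\le s_1$.

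Define
\[
 K_w=\frac12\int_{\R^d}|(\hbar\nabla-iw)v|^2,\qquad\Hm=K_w+H(\rho^\sharp|n).
\]
For $s\le s_1$, expanding gives
\begin{equation}\label{eq:expand}
 \Hm=\En+\int_{\R^d}\Big(\rho\big(\tfrac12|w|^2-\ell-1\big)-m\cdot w\Big)+\int_\T n+\O(e^{-s_1}).
\end{equation}

\begin{lemma}\label{lem:mod}
Let $(n,w)$ be a smooth solution of \eqref{eq:euler} on $[s',s_1]$, with $|\nabla w|\le\frac12$ and $|\nabla^3w|\le1$. Then for $s\in[s',s_1]$,
\[
 \Hm(s)+\int_{s'}^sK_w\le\Hm(s')+\O\big(e^{-s'}+\si e^{Cs}\big).
\]
\end{lemma}
\begin{proof}
Let $\bS^w=\bS-m\otimes w-w\otimes m+\rho\,w\otimes w$. This matrix is nonnegative, and $\int\tr\bS^w=2K_w$. By \eqref{eq:hydro}, \eqref{eq:energy} and \eqref{eq:euler}, the increment of \eqref{eq:expand} is, up to $\O(e^{-s_1}+\si e^{Cs})$, the time integral of
\[
 -2K_w-\int\nabla w:\bS^w+\int(\rho-p)\diver w+\frac{\hbar^2}4\int\rho\,\Delta\diver w.
\]
The second term is at most $K_w$, and the lemma follows.
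\end{proof}

\section{A maximum principle for the damped Euler system}\label{sec:max}

We need solutions of \eqref{eq:euler} whose velocity stays small, although $\ell$ may have arbitrarily large oscillation. The bound must also survive arbitrarily many corrections, so we cannot lose a constant factor at each step.

We fix a large $R$, then a small $k>0$, both depending only on $d$, and assume $L\ge100R$. In this section, $C$ and the constants in $\O$ are independent of $R$ and $k$.

\subsection{A Bernstein function}
Let $(n,w)$ be smooth, with $n>0$ and $w$ curl free; both properties are preserved by \eqref{eq:euler}. Set $q=\nabla\ell$, $a=-w-q$, $N=2d+6$, and
\[
 W=(R^{|\alpha|}\d^\alpha w)_{|\alpha|\le N},\qquad A=(R^{|\alpha|}\d^\alpha a)_{|\alpha|\le N},\qquad e=|A|^2+|\nabla W|^2.
\]
Let $\omega$ be the probability density proportional to $\exp(-\langle x/R\rangle)$, so $|\nabla^j\omega|\le C_jR^{-j}\omega$. Define
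\begin{gather*}
 \theta=\tfrac12\,\omega*|W|^2,\qquad g=\omega*(W\cdot A),\qquad E=\omega*e,\\
 \Theta=\theta+g+w\cdot\nabla g+E,\qquad\Xi=E+(k^2-\Theta)_+^2.
\end{gather*}
Sobolev's inequality on balls of radius $R$ gives
\begin{equation}\label{eq:sob}
 |w|\le C\sqrt\theta,\qquad|A_\alpha|+|\nabla W_\alpha|\le C\sqrt E\quad\text{for }|\alpha|\le N-d.
\end{equation}
Combining this with the Poincar\'e inequality for the log-concave density $\omega$,
\begin{equation}\label{eq:poinc}
 \int\omega(x-y)|w(y)-w(x)|^2dy\le C_RE(x).
\end{equation}

For a potential $V$ on $\T$, set
\[
 \lambda(V)=\max_{\|\psi\|_{L^2}=1}\int_\T\big(V\psi^2-R^2k^2|\nabla\psi|^2\big).
\]
Since $|g|\le\sqrt{2\theta E}$ and $|\nabla g|\le C(\theta+E)$, there is $c_*=c_*(d)$ such that $\Theta\ge\frac14(\theta+E)$ if $|w|\le c_*$. We say that $(n,w)$ is \emph{admissible} if $|w|\le c_*$ and $\lambda(\Theta)\le k^2$.

The function $\ln(\theta+E)$ is $1/R$-Lipschitz. Testing with $\psi$ supported in a ball of radius $R$, we see that $|w|\le c_*$ and $\lambda(\Theta)\le2k^2$ imply
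\begin{equation}\label{eq:small}
 \theta+E\le Ck^2.
\end{equation}
In that case, $w$, $q$ and their derivatives up to order three are $\O(k)$, and for $1\le j\le3$,
\begin{equation}\label{eq:der}
 |\Theta-\theta|+|g|+|\nabla^jg|+|\nabla^j\theta|\le Ck\sqrt E,\qquad|\nabla^jE|\le CE.
\end{equation}

\begin{lemma}\label{lem:bern}
A smooth solution of \eqref{eq:euler} satisfying \eqref{eq:small} obeys
\[
 \d_s\Theta=-2w\cdot\nabla\Theta+\Delta\theta+w\otimes w:\nabla^2(g-\theta)+w\cdot\nabla\Delta\theta-E+\O\big((R^{-1}+C_Rk)E\big),
\]
and $|\d_s\Xi|+|\nabla\Xi|\le C\,\Xi$.
\end{lemma}
\begin{proof}
As $w$ is curl free, $Dw=a$ and $Da=-a+\Delta w-(w+a)\cdot\nabla w$. Thus
\[
 DW=A+r_1,\qquad DA=-A+\Delta W-w\cdot\nabla W+r_2,
\]
where $r_1$, $\nabla r_1$ and $r_2$ are sums of products of two components of $(A,\nabla W)$. In each product, one factor is covered by \eqref{eq:sob}, so these terms are bounded by $C_R\min(e,k\sqrt e)$. Since $|W|\le Ck+CR\sqrt e$, we have, modulo $\O(C_Rke)$,
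\begin{gather*}
 D\tfrac12|W|^2=W\cdot A,\qquad De=-2|A|^2+2\diver(A\cdot\nabla W),\\
 D(W\cdot A)=-W\cdot A+(\Delta-w\cdot\nabla)\tfrac12|W|^2+|A|^2-|\nabla W|^2.
\end{gather*}
We convolve with $\omega$. This produces commutators
\[
 \int\omega(x-y)\,(w(y)-w(x))\cdot\nabla G(y)\,dy.
\]
For $G=\frac12|W|^2$, we use $|\nabla G|\le Ck\sqrt e+CRe$. For $G=W\cdot A$ and $G=e$, we integrate by parts and use the same bound on $|G|$. By \eqref{eq:poinc}, these commutators and their gradients are $\O(C_RkE)$. Hence
\begin{gather*}
 D\theta=g+\O(C_RkE),\qquad DE=-2\,\omega*|A|^2+\O\big((R^{-1}+C_Rk)E\big),\\
 Dg=-g+(\Delta-w\cdot\nabla)\theta+\omega*(|A|^2-|\nabla W|^2)+\O(C_RkE),
\end{gather*}
and the gradient of the last remainder is also $\O(C_RkE)$. With \eqref{eq:der}, we infer, modulo $\O(C_RkE)$,
\begin{gather*}
 D(w\cdot\nabla g)=-w\cdot\nabla g+w\cdot\nabla\Delta\theta-w\otimes w:\nabla^2\theta,\\
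 -w\cdot\nabla(\theta+g)=-w\cdot\nabla\Theta+w\otimes w:\nabla^2g.
\end{gather*}
Summing gives the equation for $\Theta$. Finally, $|\d_sE|+|\nabla E|\le CE$ and $|\d_s\Theta|+|\nabla\Theta|\le C\sqrt E$, which yields the bound on $\Xi$.
\end{proof}

\subsection{Monotonicity of the eigenvalue}

\begin{proposition}\label{prop:max}
There is $\beta_0=\beta_0(d)>0$ such that admissible data at time $s'$ generate a smooth admissible solution of \eqref{eq:euler} on $[s',\infty)$, with
\begin{equation}\label{eq:margin}
 \lambda(\Theta+\beta_0\Xi)\le k^2\quad\text{for }s\ge s'+1.
\end{equation}
\end{proposition}
\begin{proof}
Let $\beta(s)=\beta_0\min(s-s',1)$ and $\lambda(s)=\lambda(\Theta+\beta\Xi)$. As long as $\lambda(s)\le2k^2$, \eqref{eq:small} holds. It keeps $|w|$ below $c_*$ and bounds $\nabla(\ell,w)$, so the solution of the symmetric hyperbolic system \eqref{eq:euler} stays smooth \cite{Da}. It therefore suffices to show that $\lambda'\le0$ whenever $k^2\le\lambda\le2k^2$.

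Let $\psi=\exp f$ be the normalized ground state and $\mu=\psi^2$. Then $\lambda'=\int\mu\,\d_s(\Theta+\beta\Xi)$, and
\begin{equation}\label{eq:ground}
 V:=\Theta+\beta\Xi-\lambda=-R^2k^2(\Delta f+|\nabla f|^2),\qquad\mu\nabla V=-R^2k^2\diver(\mu\nabla^2f).
\end{equation}
Set
\[
 \Pi=|\nabla^2f|+|\nabla f|^2,\qquad\mathcal P=R^2k^2\int\mu|\nabla^2f|^2,\qquad\mathcal Q=\int\mu E.
\]
Integrating by parts in $\int\mu|\nabla f|^4=\frac12\int|\nabla f|^2\nabla f\cdot\nabla\mu$ gives $R^2k^2\int\mu\Pi^2\le C\mathcal P$. Moreover $|\nabla^2\mu|\le C\mu\Pi$, and by \eqref{eq:der},
\[
 \theta-\lambda=V+\O(k\sqrt E+\beta\Xi).
\]
As $k^2-\Theta\le\beta\Xi-V$, we also have $\Xi\le C(E+V^2)$. Consequently, all the terms below which contain $\beta$ or $\beta'$ are bounded by
\[
 C\beta_0\int\mu(\Xi+\Pi^2)\le C_{R,k}\,\beta_0(\mathcal P+\mathcal Q).
\]
Up to such terms, \eqref{eq:ground} and \eqref{eq:der} yield
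\begin{align*}
 \int\mu\Delta\theta&=-\int\nabla\mu\cdot\nabla V+\O\Big(k\int\mu\Pi\sqrt E\Big)=-2\mathcal P+\O\big(R^{-1}\sqrt{\mathcal{PQ}}\big),\\
 \int\mu\,w\cdot\nabla\Theta&=R^2k^2\int\mu\nabla w:\nabla^2f=\O\big(Rk\sqrt{\mathcal{PQ}}\big).
\end{align*}
For the two remaining terms of Lemma~\ref{lem:bern}, we integrate by parts twice. By \eqref{eq:sob},
\[
 |\nabla^2(\mu\,w\otimes w)|\le Ck\mu(\Pi+\sqrt E),\qquad|\Delta(\mu w)|\le C\mu(\Pi+\sqrt E).
\]
Hence, with the same convention,
\begin{align*}
 \Big|\int\mu\,w\otimes w:\nabla^2(g-\theta+\lambda)\Big|&\le Ck\int\mu(\Pi+\sqrt E)(R^2k^2\Pi+k\sqrt E)\le C_Rk(\mathcal P+\mathcal Q),\\
 \Big|\int\mu\,w\cdot\nabla\Delta\theta\Big|&\le Ck\int\mu(\Pi+\sqrt E)\sqrt E\le C(R^{-1}+k)(\mathcal P+\mathcal Q).
\end{align*}
Altogether,
\[
 \lambda'\le-2\mathcal P-\mathcal Q+(CR^{-1}+C_Rk+C_{R,k}\,\beta_0)(\mathcal P+\mathcal Q).
\]
We conclude by choosing $R$, $k$ and $\beta_0$, in this order.
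\end{proof}

\section{Oscillations of the density at unit scale}\label{sec:osc}

In this section and the next, $\si=0$, and $\rho,m,\bS$ stand for their periodizations. Lemma~\ref{lem:mod} dissipates only the kinetic part of $\Hm$. We show that this part also controls the local oscillation of $\rho/n$, measured by
\[
 \osc(s,y)=\min_{\gamma>0}\int_{B(y,1)}\eta(\rho|\gamma n)\,dx,\qquad\Osc(s)=\int_\T\osc(s,y)\,dy.
\]

\begin{proposition}\label{prop:osc}
Let $(n,w)$ be an admissible solution on $[s',s'+J]\subset[0,s_1]$, with $J\ge20$. Suppose that $\Hm\le2\delta$ on this interval, $\int_{s'}^{s'+J}K_w\le2\delta$, and $\delta\ge Me^{-s'}$. Then
\[
 \int_{s'+7}^{s'+J-7}\Osc(s)\,ds\le C\delta.
\]
\end{proposition}
\begin{proof}
Write $z=(s,x)$, and let $\mathcal B_j(z)\subset\R^{1+d}$ be the ball of radius $j$ centered at $z$. Set
\[
 o(z)=\min_{\gamma>0}\int_{\mathcal B_2(z)}\eta(\rho|\gamma n),\qquad O(s)=\int_\T o(s,x)\,dx.
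\]
Fix $z_0=(s_0,x_0)$ with $s'+6\le s_0\le s'+J-6$, and abbreviate $\mathcal B_j=\mathcal B_j(z_0)$.

\emph{Step 1: a positive tensor.} Let $r=e^{4-s_0}$, so $\hbar\le r\le C\hbar$ on $\mathcal B_4$. An index $r$ denotes convolution in $x$ with the Gaussian $G_r$ of covariance $r^2I$. The Cauchy--Schwarz inequality for $x'\mapsto v(x')\sqrt{G_r(x-x')}$ and its gradient, summed over the periods, gives the positivity property of the Husimi transform:
\begin{equation}\label{eq:husimi}
 \bS_r-\frac{\hbar^2}4\nabla^2\rho_r+\frac{\hbar^2}{4r^2}\rho_rI\ge\frac{m_r\otimes m_r}{\rho_r}.
\end{equation}
Set $\kappa=\tr\bS_r-2m_r\cdot w+\rho_r|w|^2$ and $\mathcal I=(|\nabla\sqrt\rho|^2)_r$. Then
\begin{equation}\label{eq:kappa}
 |m_r-\rho_rw|^2\le\rho_r\kappa,\qquad\hbar^2\mathcal I\le\kappa,\qquad\int_\T\kappa\,dx\le4K_w+CMr^2.
\end{equation}
An integration by parts shows that $(|\nabla G_r|^2/G_r)*\rho\le C(r^{-2}\rho_r+\mathcal I)$. Since $\nabla^2\rho_r=\nabla G_r*\nabla\rho$, it follows that $\hbar^2|\nabla^2\rho_r|\le C(\sqrt{\rho_r\kappa}+\kappa)$.

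The tensors
\[
 \mathbb A=\begin{pmatrix}\rho_r&m_r^\top\\ m_r&\bS_r-\frac{\hbar^2}4\nabla^2\rho_r+\rho_rI\end{pmatrix},\qquad\mathbb G=\begin{pmatrix}1&w^\top\\ w&w\otimes w+I\end{pmatrix}
\]
have space-time divergences $\Div\mathbb A=-(0,m_r)$ and $\Div(n\mathbb G)=-(0,nw)$. The above bounds give $|\mathbb A-\rho_r\mathbb G|\le C(\sqrt{\rho_r\kappa}+\kappa)$.

Let $\chi=(1-|z-z_0|^2/16)_+^2$, and define $\gamma$, $\tilde\rho$ and $P$ by
\[
 \gamma\int\chi n=\int\chi\rho_r,\qquad\tilde\rho=\rho_r+\gamma n,\qquad\tilde\rho P=\mathbb A+\gamma n(2I-\mathbb G).
\]
By \eqref{eq:husimi}, $\mathbb A\ge0$ and $\det\mathbb A\ge(\frac34\rho_r)^{d+1}$. Also $2I-\mathbb G\ge\frac34I$. Hence $P>0$, and $\det P\ge c$ by Minkowski's determinant inequality. We compute
\begin{gather*}
 \tilde\rho(P-I)=\mathbb A-\rho_r\mathbb G+(\rho_r-\gamma n)(\mathbb G-I),\\
 Y:=\Div(\tilde\rho P)-\tilde\rho\nabla_z\ell=(\gamma n-\rho_r)\nabla_z\ell-(0,m_r-\gamma nw).
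\end{gather*}
Since $\mathbb G-I$, $\nabla_z\ell$ and $w$ are $\O(k)$,
\begin{equation}\label{eq:Z}
 \tilde\rho\min(|P-I|,|P-I|^2)+\frac{|Y|^2}{\tilde\rho}\le C\mathcal Z,\qquad\mathcal Z:=\kappa+k^2(\sqrt{\rho_r}-\sqrt{\gamma n})^2.
\end{equation}
As $\det P\ge c$, this also gives $\tilde\rho(\tr P-d-1-\ln\det P)\le C\mathcal Z$.

\emph{Step 2: transport.} Let $\mathcal T$ be the Brenier map from $\chi\tilde\rho$ to $2\gamma\chi n$. It is the gradient of a convex function and takes values in $\overline{\mathcal B_4}$. Let $\mathcal V=-\ln(\chi n)$. Since $|\nabla_z^2\ell|\le Ck$, we have $\nabla^2\mathcal V\ge\frac15I$. The Monge--Amp\`ere equation \cite[Theorem~4.8]{Vi} reads, almost everywhere,
\[
 \ln\det\nabla\mathcal T=\ln\frac{\tilde\rho}{2\gamma n}+\mathcal V(\mathcal T)-\mathcal V.
\]
We test $\Div(\chi\tilde\rho P)$ against a mollification of $\mathcal T-z$. As $P\ge0$, Fatou's lemma gives
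\[
 \int\chi\tilde\rho\,P:(\nabla\mathcal T-I)\le\int(\mathcal T-z)\cdot\big(\chi\tilde\rho\nabla\mathcal V-\tilde\rho(P-I)\nabla\chi-\chi Y\big).
\]
On the left we use $P:\nabla\mathcal T\ge d+1+\ln\det P+\ln\det\nabla\mathcal T$. By the uniform convexity of $\mathcal V$,
\begin{multline*}
 \int\chi\,\eta(\tilde\rho|2\gamma n)+\frac1{10}\int\chi\tilde\rho|\mathcal T-z|^2\\
 \le C\int_{\mathcal B_4}\mathcal Z+\int|\mathcal T-z|\big(\tilde\rho|P-I||\nabla\chi|+\chi|Y|\big).
\end{multline*}
Where $|P-I|\ge1$, we bound the term containing $P$ by means of $|\mathcal T-z|\le8$. The rest of the last integral is absorbed by Young's inequality, since $|\nabla\chi|^2\le\chi$. As $\eta(\tilde\rho|2\gamma n)\ge c\,\eta(\rho_r|\gamma n)$, \eqref{eq:Z} yields
\begin{equation}\label{eq:loc}
 \int_{\mathcal B_3}\eta(\rho_r|\gamma n)\le C\int_{\mathcal B_4}\mathcal Z.
\end{equation}

\emph{Step 3: summation.} By the Gaussian logarithmic Sobolev inequality,
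\[
 \int G_r(x-x')\,\eta\big(\rho(x')\,|\,\gamma n(x)\big)dx'\le\eta(\rho_r|\gamma n)(x)+2r^2\mathcal I(x).
\]
We keep only $|x-x'|\le r$ on the left, and replace $n(x)$ by $n(x')=(1+\O(r))n(x)$. With \eqref{eq:loc}, this gives $o(z_0)\le C\int_{\mathcal B_4}(\mathcal Z+r\rho_r)$.

On $\mathcal B_6$, $n$ is comparable to a constant. By the definition of $\gamma$, then by chaining overlapping balls,
\begin{align*}
 \int_{\mathcal B_4}(\sqrt{\rho_r}-\sqrt{\gamma n})^2&\le C\min_{\gamma'}\int_{\mathcal B_4}(\sqrt{\rho_r}-\sqrt{\gamma'n})^2\\
 &\le C\int_{\mathcal B_4}\big((\sqrt{\rho_r}-\sqrt\rho)^2+o(z)\big)dz.
\end{align*}
Moreover, $\int_\T(\sqrt{\rho_r}-\sqrt\rho)^2\le Cr^2\int_\T|\nabla\sqrt\rho|^2\le CK_w$. Integrating in $x_0$ and using \eqref{eq:kappa},
\[
 O(s_0)\le C\int_{s_0-4}^{s_0+4}\big(K_w+k^2O\big)ds+CMe^{-s_0}.
\]
The choice $\gamma=1$ shows that $O\le C\delta$ on $[s'+2,s'+J-2]$. We integrate in $s_0$ and absorb the term with $k^2$, to find $\int_{s'+6}^{s'+J-6}O\le C\delta$. The proposition follows from $\int_{s_0-1}^{s_0+1}\Osc\le O(s_0)$.
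\end{proof}

\section{Approximation by smooth Euler flows}\label{sec:approx}

\subsection{Correcting the density}
When $\rho/n$ oscillates little, the margin in \eqref{eq:margin} can be spent to reduce the entropy by a fixed fraction.

\begin{lemma}\label{lem:corr}
There is $\epsilon_0=\epsilon_0(d)\in(0,\frac12)$ with the following property. If, at a given time, $(n,w)$ is admissible and satisfies \eqref{eq:margin}, and $\Osc\le\epsilon_0H(\rho|n)$, then there is a smooth $\varphi$ such that $(ne^\varphi,w)$ is admissible and
\[
 H(\rho|ne^\varphi)\le(1-\epsilon_0)H(\rho|n).
\]
\end{lemma}
\begin{proof}
We may assume that $H:=H(\rho|n)>0$.

\emph{Step 1: an admissibility criterion.} Let $\Omega=\{|w|\le k\}\cup\{e\ge k^6\}$. We claim that
\begin{equation}\label{eq:Omega}
 \omega*\1_\Omega\le C_k\,\Xi.
\end{equation}
Clearly $\omega*\1_{e\ge k^6}\le k^{-6}E$, and \eqref{eq:Omega} is trivial where $\Xi\ge k^5$. By \eqref{eq:poinc} and \eqref{eq:der}, $\Theta=\frac12|w|^2+\O(C_Rk\sqrt E)$. So if $\Xi(x)<k^5$, then $|w(x)|\ge\frac65k$, and \eqref{eq:poinc} gives $\omega*\1_{|w|\le k}(x)\le C_Rk^{-2}E(x)$. This proves the claim.

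Replacing $n$ by $ne^\varphi$ leaves $W$ unchanged and replaces $A$ by $A-\Phi$, where $\Phi=(R^{|\alpha|}\d^\alpha\nabla\varphi)_{|\alpha|\le N}$. So $\Theta$ increases by at most $\omega*\mathcal J$, with
\[
 \mathcal J=-w\cdot\nabla\varphi+C_R\big((k^2+\sqrt e)|\Phi|+|\Phi|^2\big).
\]
By \eqref{eq:margin} and \eqref{eq:Omega}, the new pair is admissible as soon as
\begin{equation}\label{eq:crit}
 \mathcal J\le C_R\,\nu\,\big(e+\1_\Omega+\1_{B(0,1)}*\1_\Omega\big),
\end{equation}
where $\nu=\nu(d)\in(0,\frac12)$ is small enough.

\emph{Step 2: local averages.} Let $\zeta$ be a smooth even probability density supported in $B(0,1)$. Set
\[
 \tilde\rho=\zeta*\rho,\quad\tilde n=\zeta*n,\quad h=\tilde\rho/\tilde n,\quad f=\zeta*\sqrt{\rho/n}-1,\quad\mathcal D=\int(\sqrt\rho-\sqrt n)^2.
\]
If $\gamma_y$ attains the minimum defining $\osc(y)$, then $\int_{B(y,1)}n(\sqrt{\rho/n}-\sqrt{\gamma_y})^2\le\osc(y)$. Since $n$ is comparable to $n(y)$ on this ball, we deduce
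\begin{equation}\label{eq:f}
 n|\nabla f|^2+n(f+1-\sqrt h)^2\le C\osc,\qquad\mathcal D\le C\int nf^2+C\Osc.
\end{equation}
The constant $h(y)$ minimizes $\gamma\mapsto\int\zeta(y-\cdot)\eta(\rho|\gamma n)$, so
\begin{equation}\label{eq:Hsplit}
 H=\int\tilde n\,\eta(h|1)+\iint\zeta(y-x)\,\eta\big(\rho(x)|h(y)n(x)\big)\le\int\tilde n\,\eta(h|1)+C\Osc.
\end{equation}
We distinguish two cases, according to a small constant $\gamma_0=\gamma_0(k)$. The constant $\epsilon_0$ is chosen last.

\emph{Step 3: the case $\mathcal D\le\gamma_0H$.} Here the entropy comes from large values of $h$, and we add mass. Let
\[
 b=\exp(-\langle k\,\cdot/10\rangle)*(\sqrt\rho-\sqrt n)^2,\qquad\psi=\ln(1+b/n),\qquad\varphi=\nu\psi.
\]
We have $\tilde\rho\le2\tilde n+Cb$, so $\eta(h|1)\le C(\sqrt h-1)^2+h\psi$. By convexity, $\int\tilde n(\sqrt h-1)^2\le\mathcal D$. Also $\zeta*\psi\le2\psi$, because $\ln(b/n)$ is $Ck$-Lipschitz. Thus \eqref{eq:Hsplit} gives $H\le C\mathcal D+C\Osc+2\int\rho\psi$, whence $\int\rho\psi\ge H/3$. On the other hand, $\int b=C_k\mathcal D\le H/6$. Since $(1+x)^\nu\le1+\nu x$,
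\[
 H(\rho|ne^\varphi)-H\le-\nu\int\rho\psi+\nu\int b\le-\frac\nu6H.
\]

It remains to check \eqref{eq:crit}. With $\xi=b/(b+n)$, we have $\nabla\varphi=\nu\xi(\nabla\ln b+w+a)$ and $|\nabla\ln b|\le k/10$. All derivatives of $\xi$ with respect to $\ln(b/n)$ are $\O(\xi)$, so the chain rule and \eqref{eq:sob} give $|\Phi|\le C_R\nu\xi(k+\sqrt e)$. For $k$ and $\nu$ small, Young's inequality yields
\[
 \mathcal J\le\nu\xi\Big(-|w|^2+\frac k{10}|w|+\frac{k^2}2+C_Re\Big)\le C_R\nu(\1_\Omega+e).
\]

\emph{Step 4: the case $\mathcal D>\gamma_0H$.} Integrating by parts in $\int f^2q\cdot\nabla n$ gives the Hardy inequality
\[
 \int nf^2(|q|^2+2\Delta\ell)\le4\int n|\nabla f|^2.
\]
The weight $|q|^2+2\Delta\ell$ is at least $k^2/2$ outside $\Omega$, and is bounded everywhere. With \eqref{eq:f}, we infer $k^2\int nf^2\le C\int_\Omega nf^2+C\Osc$, and then
\[
 \int_\Omega\tilde n(\sqrt h-1)^2\ge ck^2\mathcal D-C\Osc\ge c'k^2\gamma_0H.
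\]
Take
\[
 \varphi=\nu\,\zeta*\Big(\1_\Omega\frac{h-1}{h+1}\Big).
\]
Then $|\Phi|\le C_R\nu\,\1_{B(0,1)}*\1_\Omega$, so \eqref{eq:crit} holds. By Jensen's inequality,
\begin{align*}
 H(\rho|ne^\varphi)-H&\le-\int(\rho-n)\varphi+\int n\varphi^2\le-(\nu-\nu^2)\int_\Omega\tilde n\frac{(h-1)^2}{h+1}\\
 &\le-\frac\nu2\int_\Omega\tilde n(\sqrt h-1)^2.
\end{align*}
In both cases, the gain is at least $\epsilon_0H$ if $\epsilon_0$ is small.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:approx}
There is $c_1=c_1(d)\in(0,1)$ with the following property. For $\phi_0\in\Sigma_\Lambda$ and $0\le S\le s_1$, there is an admissible solution of \eqref{eq:euler} on $[S,s_1]$ such that $\Hm(s)\lesssim e^{-c_1S}$ on this interval.
\end{proposition}
\begin{proof}
At $s=0$, let $n$ be the periodization of $\exp(-\langle k'x\rangle)$, and $w=-\nabla\ln n$. For $k'=k'(d)$ small, $\Theta\le k^2$, so the pair is admissible. By \eqref{eq:expand}, $\Hm(0)\lesssim1$.

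Let $J=J(d)$ be large. Suppose that we have an admissible pair at time $s'\le s_1-J$, with $\Hm(s')\le\delta$ and $\delta\ge C_\Lambda e^{-s'}$, where $C_\Lambda$ is large. We let it evolve according to Proposition~\ref{prop:max}. By Lemma~\ref{lem:mod},
\[
 \Hm(s)+\int_{s'}^sK_w\le\Big(1+\frac{\epsilon_0}{10}\Big)\delta.
\]
Proposition~\ref{prop:osc} provides $s''\in[s'+1,s'+J]$ at which $K_w+\Osc\le C\delta/J$. If $\Hm(s'')>\frac34\delta$, then $H(\rho|n)\ge\frac23\delta$ at this time, and Lemma~\ref{lem:corr} applies. The correction does not affect $K_w$. In all cases we obtain an admissible pair at time $s''$ with $\Hm(s'')\le(1-\epsilon_0/2)\delta$.

Since $s''\ge s'+1$, the condition on $\delta$ holds again. We iterate, starting from $\delta\lesssim1$, until the current time belongs to $(S-J,S]$. This takes at least $S/J-1$ steps. We then let the last pair evolve freely, and use Lemma~\ref{lem:mod} once more.
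\end{proof}

\section{From power to logarithmic nonlinearity: uniform in time estimate}\label{sec:global}

We may assume that $\eps$ is small. Set
\[
 T=\tfrac12\ln\tfrac1\eps,\qquad S=\ln T,\qquad s_1=\sqrt T,\qquad\delta=T^{-c_1}.
\]
For $s\le s_1$, every error $\O(\eps e^{Cs})$ is $\O(e^{-T})$. Let $(n,w)$ be given by Proposition~\ref{prop:approx} for $u_0$. We write $\Hm_0$ and $\Hm_\si$ for the modulated energies of $u_0$ and $u_\si$ with respect to this same pair.

\subsection{Beyond the Ehrenfest time}
For $s\le S$, \eqref{eq:apriori} gives $\|v_\si-v_0\|_{L^2}\lesssim e^{-T}$ and $\|v\|_\Sigma\lesssim T^C$. So the integrals $\int\rho\ln\rho$ of the two solutions differ by $\O(T^Ce^{-T})$. Substituting $K=\En-\int\rho\ln\rho$ in \eqref{eq:energy} and solving the resulting linear equation,
\[
 \En(S)=e^{-2S}\En(0)+2\int_0^Se^{-2(S-s)}\int\rho\ln\rho\,dx\,ds+\O(e^{-T}).
\]
Therefore $|\En_\si(S)-\En_0(S)|\lesssim T^{-2}$, although the initial energies need not be close.

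At time $S$, $\Hm_0\lesssim1$. This bounds $\int_\T n$, hence bounds the Lipschitz function $\ell$ from above. By \eqref{eq:expand}, it also gives $-\int\rho_0\ell\lesssim T^C$. Thus $|\ell(S,x)|\lesssim T^C+|x|$ on $\R^d$. The terms of \eqref{eq:expand} which are linear in $(\rho,m)$ then differ by $\O(T^Ce^{-T})$ for the two solutions; for the term $m\cdot w$, we integrate by parts once. So $\Hm_\si(S)\lesssim\delta$, and Lemma~\ref{lem:mod} yields
\begin{equation}\label{eq:both}
 \Hm_0(s)+\Hm_\si(s)\lesssim\delta,\qquad S\le s\le s_1.
\end{equation}
By \eqref{eq:pinsker} and the choice of $L$, $\|\rho_\si-\rho_0\|_{L^1(\R^d)}\lesssim\sqrt\delta$ on this interval. Using \eqref{eq:apriori} for $t\le T$, and \eqref{eq:dil},
\begin{equation}\label{eq:mid}
 \sup_{0\le t\le e^{s_1}}\|\varrho_\si(t)-\varrho_0(t)\|_{L^1}\lesssim\sqrt\delta.
\end{equation}

\subsection{Very large time}\label{sec:late}
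Let $u$ be either of the two solutions. We look for $s\le s_1$ at which $\F(e^s)$ is close to $Mc_M$.

Let $I(s)=\int|x|^2\rho$. By \eqref{eq:apriori}, $I\lesssim1+s$. Hence $-\int\rho\ln\rho\lesssim\ln(2+s)$, and \eqref{eq:energy} gives $\int_0^sK\lesssim\ln(2+s)$. From \eqref{eq:hydro}, $I''+I'=2d\int p+4K$, so
\begin{equation}\label{eq:I}
 I(s)=2dMs+\O(\ln(2+s)).
\end{equation}

The distribution $\varpi=\rho-\diver m$ solves
\[
 (\d_s-\Delta)\varpi=\Delta\diver m+\diver\diver\bS-\frac{\hbar^2}4\Delta^2\rho+\Delta(p-\rho).
\]
Set $r=s_1^{-1/20}$, $\hat\rho=e^{r^2\Delta}\rho$, and $\Gamma_s=M(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Since $\|m\|_{L^1}\lesssim\sqrt K$, Duhamel's formula gives, for $s\in[s_1/2,s_1]$,
\[
 r^4\|\hat\rho-\Gamma_s\|_{L^1}\lesssim\frac1{\sqrt s}+\sqrt{K(s)}+\int_0^s\Big(\frac{K(s')+e^{-2s'}}{1+s-s'}+\frac{\sqrt{K(s')}}{(1+s-s')^{3/2}}\Big)ds'.
\]
The average of the right hand side over $[s_1/2,s_1]$ is $\O(s_1^{-1/3})$. We fix $s$ in this interval such that $K(s)\lesssim s_1^{-2/3}$ and $\|\hat\rho-\Gamma_s\|_{L^1}\lesssim s_1^{-1/10}$.

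Both $\hat\rho$ and $\Gamma_s$ are $\O(r^{-d})$, and their second moments are $\O(s_1)$. So for $\alpha=\alpha(d)>0$ small, H\"older's inequality gives
\begin{align*}
 \Big|\int\hat\rho\ln\hat\rho-\int\Gamma_s\ln\Gamma_s\Big|&\lesssim r^{-2d\alpha}\int|\hat\rho-\Gamma_s|^{1-\alpha}\\
 &\lesssim r^{-2d\alpha}s_1^{d\alpha/2}\|\hat\rho-\Gamma_s\|_{L^1}^{1-\alpha-d\alpha/2}\lesssim s_1^{-1/20}.
\end{align*}
If $G$ is the kernel of $e^{r^2\Delta}$, then $\hat\rho^\sharp$ minimizes $\int G(y)H(\rho^\sharp(\cdot-y)|\,\cdot\,)dy$. Comparing with $n$, and recalling that $\ell$ is Lipschitz,
\[
 \int_\T\rho^\sharp\ln\rho^\sharp-\int_\T\hat\rho^\sharp\ln\hat\rho^\sharp\le\int G(y)H\big(\rho^\sharp(\cdot-y)|n\big)dy\le H(\rho^\sharp|n)+CMr.
\]
With \eqref{eq:defect} and \eqref{eq:both}, we obtain
\begin{equation}\label{eq:ent}
 \int\rho\ln\rho\le M\Big(c_M-\frac d2-\frac d2\ln s\Big)+\O(T^{-c}).
\end{equation}

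At $t=e^s$, \eqref{eq:tau} shows that $\tau/t$ and $\dot\tau$ both equal $\sqrt s\,(1+\O(\frac{\ln s}s))$. The first term of \eqref{eq:F} is therefore $\O\big(K+(1-t\dot\tau/\tau)^2I\big)=\O(T^{-c})$. The second one equals
\[
 \frac{t^2}{4\tau^2}I+\int\rho\ln\rho+dM\ln\frac\tau t+\O(e^{-T}).
\]
By \eqref{eq:I} and \eqref{eq:ent}, $\F(e^s)\le Mc_M+\O(T^{-c})$. Since $\F$ is nonincreasing, \eqref{eq:Flow} gives
\begin{equation}\label{eq:late}
 \sup_{t\ge e^{s_1}}\big(H(\varrho_\si(t)|\Gamma)+H(\varrho_0(t)|\Gamma)\big)\lesssim T^{-c}.
\end{equation}

\subsection{Conclusion: proof of Theorem~\ref{th:up}}
The estimate in $L^1$ follows from \eqref{eq:mid}, \eqref{eq:late} and \eqref{eq:pinsker}. The second moments are bounded by \eqref{eq:apriori}, so
\[
 W_1(\varrho_\si,\varrho_0)\le\int|y|\,|\varrho_\si-\varrho_0|\,dy\lesssim\|\varrho_\si-\varrho_0\|_{L^1}^{1/2}.
\]
This completes the proof.\qed

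\section{Instability at the Ehrenfest time}\label{sec:low}

We return to the variables $(t,x)$ and prove Theorem~\ref{th:low}. The idea is that the planar black soliton has an unstable mode which grows exactly like $e^t$, the largest rate allowed by \eqref{eq:L2}. No other perturbation can outgrow it. In this section,
\[
 T=\ln\tfrac1\si,\qquad R=T^3,\qquad L=T^{A},
\]
where $A=A(d)$ is large and $\si$ is small.

\subsection{The black soliton}
Let $V(y)=\operatorname{sign}(1-y)\sqrt{2\eta(y^2|1)}$ for $y\ge0$. This function is decreasing. Let $Q$ be the odd function with $Q'=V(Q)$ on $\R_+$. Then $Q''=2Q\ln Q^2$, $|Q|$ is comparable to $\min(|x|,1)$, and $Q'$ decays exponentially. Differentiating, we find
\begin{equation}\label{eq:mode}
 -\tfrac12Q'''+(\ln Q^2)Q'=-2Q'.
\end{equation}

\begin{lemma}\label{lem:sol}
Let $z$ solve \eqref{eq:log} on $\R$, with datum $Q(x)e^{-x^2/8L^2}$. Then
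\[
 |z(t,x)-Q(x)|\le CTR^{1/2}L^{-1/8}\quad\text{for }0\le t\le T,\ |x|\le R.
\]
\end{lemma}
\begin{proof}
The function $\tau(t)=L\tau_0(t/L)$ solves the same differential equation as $\tau_0$, so the corresponding pseudo-energy \eqref{eq:F} is nonincreasing. Up to an additive constant, it equals
\[
 \int\tfrac12|\d_x\tilde z|^2+\eta(|\tilde z|^2|n),\qquad\tilde z=ze^{-i\dot\tau x^2/2\tau},\quad n=\frac L\tau e^{-x^2/4\tau^2}.
\]
At $t=0$, this is at most $2e_0+C/L$, where $e_0=\int_0^\infty Q'^2=\int_0^1V$. For $t\le T$ and $|x|\le X:=L^{1/2}$, we have $n=1+\O(1/L)$. As $\tilde z$ is odd, $y=|\tilde z|$ vanishes at the origin, and
\[
 \int_0^X\tfrac12|\d_x\tilde z|^2+\tfrac12V(y)^2\le e_0+C/X.
\]
There is thus $x_0\in[X/2,X]$ with $|y(x_0)-1|^2\le C/X$, and then $\int_0^{x_0}y'V(y)\ge e_0-C/X$. Subtracting,
\[
 \int_0^{x_0}\big(|\d_x\tilde z|^2-y'^2\big)+(y'-V(y))^2\le CL^{-1/2}.
\]
Since $V$ is decreasing, $|y-Q|'\le|y'-V(y)|$. So $|y-Q|\le CR^{1/2}L^{-1/4}$ on $[0,R]$.

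On $[L^{-1/8},R]$, we then have $y\ge cL^{-1/8}$, so the first term of the last integral bounds the oscillation of $\arg\tilde z$ by $CR^{1/2}L^{-1/8}$. On $[0,L^{-1/8}]$, $y$ and $Q$ are $\O(L^{-1/8})$. Hence $|z-e^{i\vartheta(t)}Q|\le CR^{1/2}L^{-1/8}$ on $[-R,R]$, for some $\vartheta(t)$.

Finally, take $\chi_1\in C_c^\infty(1,2)$ with $\int Q\chi_1=1$. Since $e^{i\vartheta}Q$ is a stationary solution for each fixed $\vartheta$, the equation gives $|\frac d{dt}\int z\chi_1|\le CR^{1/2}L^{-1/8}$. Thus $|e^{i\vartheta(t)}-1|\le CTR^{1/2}L^{-1/8}$.
\end{proof}

\subsection{Construction of the data}
For $l\ge1$, the one-dimensional solution of \eqref{eq:log} with datum $e^{-x^2/8l^2}$ is
\[
 \gamma_l=\sqrt{\frac l\lambda}\exp\Big(-\frac{x^2}{8\lambda^2}+i\frac{\dot\lambda x^2}{2\lambda}+i\vartheta\Big),\quad\ddot\lambda=\frac1{2\lambda}+\frac1{16\lambda^3},\quad\dot\vartheta=\ln\frac\lambda l-\frac1{8\lambda^2},
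\]
with $\lambda(0)=l$ and $\dot\lambda(0)=\vartheta(0)=0$. Let $x^*=(0,LT,0,\dots,0)$ and $\alpha=L^{-d-2}$. By tensorization and homogeneity,
\[
 G=\prod_{j=1}^d\gamma_1(t,x_j),\qquad P=\alpha e^{-it\ln\alpha^2}z(t,x_1)\prod_{j=2}^d\gamma_L(t,x_j-x^*_j)
\]
are exact solutions of \eqref{eq:log}. We take $\phi_0=G(0)+P(0)$. Note that $P(0)\to0$ in $\Sigma$.

For $t\le T$, $G$ and $P$ are Gaussians in $x_2$, of width $\O(L)$, whose centers are at distance $LT$. Since $|F(G+P)-F(G)-F(P)|\le C|GP|^{1/2}$, \eqref{eq:L2} gives $\|u_0-G-P\|_{L^2}\le Ce^{-cT^2}$.

Set $\mathcal K=B(x^*,R)$, $\delta=L^{-1/10}$, and $z_\si=\alpha^{-1}e^{it\ln\alpha^2}u_\si$, and define $z_0$ in the same way. On $\mathcal K$, each factor $\gamma_L$ is $1+\O(T^3R^2/L^2)$. Writing $Q$ for $Q(x_1)$, Lemma~\ref{lem:sol} yields, for $A$ large,
\begin{equation}\label{eq:z0}
 \|z_0(t)-Q\|_{L^2(\mathcal K)}\le\delta,\qquad0\le t\le T.
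\end{equation}

Let $\chi\in C_c^\infty(B(0,1))$ equal one near the origin, and
\[
 \Psi=c_R\,Q'(x_1)\cos\big(\sqrt2(x_2-x_2^*)\big)\,\chi\Big(\frac{x-x^*}R\Big),
\]
where $c_R\approx R^{-(d-1)/2}$ is chosen so that $\|\Psi\|_{L^2}=\frac12$. By \eqref{eq:mode}, the operator $\mathsf L=-\frac12\Delta+\ln Q^2$ satisfies
\begin{equation}\label{eq:quasi}
 \|\mathsf L\Psi+\Psi\|_{L^2}\le C/R.
\end{equation}
We take $\phi_\si=\phi_0+\si(1-i)\Psi$. Then $\|\phi_\si-\phi_0\|_{L^2}\le\si$, and both data converge in $\Sigma$ to $G(0)$.

\subsection{Proof of Theorem~\ref{th:low}}
Let $r=\alpha(z_\si-z_0)$, and define $t_*\in(0,T)$ by $\si e^{t_*}=\alpha\delta$. For $t\le t_*$, \eqref{eq:apriori} and \eqref{eq:z0} give
\[
 \|r\|_{L^2}\le C\si e^t,\qquad\|z_\si-Q\|_{L^2(\mathcal K)}\le C\delta.
\]
The function $r$ solves
\begin{gather*}
 i\d_tr=\mathsf Lr+2\RE r+\mathcal N+e^{it\ln\alpha^2}\mathcal R_\si,\\
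 \mathcal N=\alpha\big(F(z_\si)-F(z_0)-F'(Q)(z_\si-z_0)\big).
\end{gather*}

Let $\mathcal K'$ be the subset of $\mathcal K$ where $|x_1|\le\delta^{1/4}$ or $|z_0-Q|+|z_\si-Q|\ge\delta^{1/2}$. Its measure is at most $CR^d\delta^{1/4}$. On $\mathcal K\setminus\mathcal K'$, $|\mathcal N|\le C\delta^{1/4}|r|$. On $\mathcal K'$, we use
\[
 |F(z_\si)-F(z_0)|\le C|z_\si-z_0|\big(1+|\ln\max(|z_0|,|z_\si|)|\big)
\]
where the maximum exceeds $e^{-2T}$, and the triangle inequality elsewhere. This gives
\[
 |\mathcal N|\le C|r|\big(T+|\ln Q^2|+|z_0-Q|+|z_\si-Q|\big)+CTe^{-2T}.
\]
By H\"older's inequality and \eqref{eq:source}, for $A$ large,
\[
 \int(|\mathcal N|+|\mathcal R_\si|)|\Psi|\le T^C\big(\delta^{1/16}\si e^t+e^{-2T}+\alpha^{1/2}\si\big)\le T^{-2}\si e^t.
\]

Set $Z_1=\int\Psi\RE r$ and $Z_2=\int\Psi\IM r$. In view of \eqref{eq:quasi},
\[
 \dot Z_1=-Z_2+\O(T^{-2}\si e^t),\qquad\dot Z_2=-Z_1+\O(T^{-2}\si e^t),
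\]
and $Z_1(0)=-Z_2(0)=\si/4$. Therefore $Z_1(t_*)=\alpha\delta\,(\frac14+\O(1/T))$.

It remains to detect this in the density. For a small fixed $\epsilon_1>0$, the function $\psi=\Psi Q/(Q^2+\epsilon_1^2)$ is bounded and Lipschitz, uniformly in $\si$, and $\|\psi Q-\Psi\|_{L^2}\le C\sqrt{\epsilon_1}$. Since $|u_\si|^2-|u_0|^2=2\alpha\RE(\bar z_0r)+|r|^2$, we find at time $t_*$
\[
 \int\psi\,(|u_\si|^2-|u_0|^2)\ge2\alpha Z_1(t_*)-C\alpha^2\delta\big(\sqrt{\epsilon_1}+\delta\|\psi\|_{L^\infty}\big)\ge\frac{\alpha^2\delta}4.
\]
By \eqref{eq:dil},
\[
 \int\psi(\tau_0(t_*)y)\,\big(\varrho_\si(t_*,y)-\varrho_0(t_*,y)\big)\,dy\ge c\,\alpha^2\delta.
\]
The test function is bounded, and its Lipschitz constant is $\O(T^2)$. As $\alpha^2\delta$ is a fixed negative power of $T=\ln\frac1\si$, both lower bounds follow.\qed

\end{document}
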